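\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon
\let \a=\alpha
\let \f=\varphi
\let \G=\Gamma
\let \ga=\gamma
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[A short proof of the aperture-weighted estimate]
{A short proof of the sharp aperture-weighted estimate for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{\a,\psi}$ be the conical square function of aperture $\a\ge 1$. We give a short proof of Lerner's estimate
$$\|S_{\a,\psi}\|_{L^p(w)}\lesssim \a^n[w]_{A_p}^{\max(\frac12,\frac1{p-1})}\quad(1<p<\infty)$$
under the original assumptions on $\psi$. The main point is to insert a bounded factor, depending only on the height, into the truncated cone integral. The modified integral satisfies a one-step recursion in which the tails of $\psi$ do not appear. The only results quoted are Plancherel's theorem, the Calder\'on--Zygmund decomposition and the maximal theorem.
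\end{abstract}

\keywords{Square functions, sharp weighted inequalities, aperture, sparse domination.}

\subjclass[2020]{42B20, 42B25}

\maketitle

\section{Introduction}
Fix a function $\psi$ on $\R^n$ with $\int\psi=0$, and suppose that there are $c,\e>0$ such that, for all $x,h\in\R^n$,
\begin{equation}\label{cond}
|\psi(x)|\le \frac{c}{(1+|x|)^{n+\e}},\qquad \|\psi(\cdot+h)-\psi\|_{L^1}\le c|h|^{\e}.
\end{equation}
Such a kernel need be neither continuous nor compactly supported. With $\psi_t(x)=t^{-n}\psi(x/t)$ and $\G_\a(x)=\{(y,t)\in\R^n\times(0,\infty):|y-x|<\a t\}$, the associated square function of aperture $\a$ is
$$
S_{\a,\psi}(f)(x)=\left(\iint_{\G_\a(x)}|f*\psi_t(y)|^2\frac{dydt}{t^{n+1}}\right)^{1/2}.
$$
For $1<p<\infty$ and a weight $w$, put $\sigma=w^{-1/(p-1)}$. We write $w\in A_p$ if
$$
[w]_{A_p}=\sup_Q\frac{w(Q)}{|Q|}\left(\frac{\sigma(Q)}{|Q|}\right)^{p-1}<\infty,
$$
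where $Q$ runs over the cubes of $\R^n$.

The purpose of this note is to give a simple proof of the following theorem of Lerner \cite{L14}.

\begin{theorem}\label{main}
Let $1<p<\infty$, $w\in A_p$ and $\a\ge1$. Then, for every $f\in L^p(w)$,
$$
\|S_{\a,\psi}(f)\|_{L^p(w)}\le c_{p,n,\psi}\,\a^n[w]_{A_p}^{\max(\frac12,\frac1{p-1})}\|f\|_{L^p(w)}.
$$
\end{theorem}

The case $\a=1$ was obtained earlier in \cite{L11} by means of Wilson's intrinsic square function \cite{W}. We refer to \cite{L11,L14} for the sharpness of the two exponents.

The proof in \cite{L14} starts from the weak type $(1,1)$ of $S_{1,\psi}$ and a change of aperture lemma. It then smooths the cone, estimates the local mean oscillations of the smoothed operator, and applies the local mean oscillation decomposition. Because $\psi$ has tails, the outcome is a series of sparse operators with averages over the dilates $2^mQ$, $m\ge0$. These are reduced to the case $m=0$ by duality, shifted dyadic grids and a bilinear estimate that rests on the same decomposition. Extrapolation completes the argument.

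Much of the later work relies on the stopping time method of Lacey \cite{La} and Lerner \cite{L16}; see \cite{LLO} for a general formulation. Three papers are especially close to this one. Zorin-Kranich \cite{Z} proved the analogue of Theorem~\ref{main} for the intrinsic square function. His test functions have compact support and a pointwise modulus of continuity, so no tails occur, and a further reduction is needed to reach the class (\ref{cond}). Hormozi, Sawano and Yabuta \cite{HSY} treated Dini kernels with tails through grand maximal operators, and obtained a sparse bound with the constant $\a^n\log^{3/2}(2+\a)$. Pang and Wang \cite[Proposition 2.5]{PW} control the tails of pointwise H\"older kernels by splitting $f$ into annuli along a whole chain of stopping cubes and applying Young's inequality on the chain. They do not track the aperture.

Our proof is also a stopping time argument, but it only ever compares a cube $Q$ with one stopping subcube $P$. One would like to bound the cone integral localized to $Q$ by a constant plus the cone integral localized to $P$, and to iterate. The obstacle is a cross term produced by the tail of $\psi$. Removing it by $|u+v|^2\le2|u|^2+2|v|^2$ doubles the term to be iterated. We therefore insert the factor
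$$1+(t/\tau_Q)^{\e}$$
into the integral, where $\tau_Q$ is the height at which the cone is cut. This factor lies between $1$ and $2$. It increases when $Q$ is replaced by $P$, and the increase absorbs the cross term. As a result we need no smoothing of the cone, no oscillation estimate, no decomposition of the kernel and no sums over dilated cubes.

To our knowledge this device is new. The remaining ideas are known. Cutting the cone at a height comparable to $\ell_Q/\a$ and passing to a wider cone are as in \cite{Z}, and a tail estimate like (\ref{tail}) below appears in \cite{PW}. The treatment of the bad part in Lemma~\ref{weak} goes back to Fefferman \cite{F}; here it gives the factor $\a^n$ directly, with no change of aperture. Lemma~\ref{sparse} is essentially due to Cruz-Uribe, Martell and P\'erez \cite{CMP}. We prove it without extrapolation by Moen's method \cite{M}, using centered maximal functions as in \cite{L16}. No result of these papers is assumed.

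Section 2 fixes the notation and proves the weak type bound. The recursion is established in Section 3, and Theorem~\ref{main} is deduced in Section~4. Two remarks on the scope of the argument are made in Section 5.

\section{Preliminaries}
\subsection{Cubes and maximal functions}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$, $\psi$ and, in Section 4, $p$. In particular, $C$ never depends on $\a$ or $w$.

Cubes are half-open, with sides parallel to the axes. For a cube $Q$, let $\ell_Q$ be its side length, $aQ$ its concentric dilate, and $\av{f}{Q}=\frac1{|Q|}\int_Q|f|$. The cubes obtained from $Q$ by repeated bisection, together with $Q$, form the family ${\mathcal D}(Q)$. A family ${\mathcal S}$ of cubes is called {\it sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in{\mathcal S}$, with $|E_Q|\ge|Q|/2$.

For a weight $v$, let $M_vf(x)$ be the supremum of $\frac1{v(Q)}\int_Q|f|v$ over the cubes centered at $x$. When $v=1$ we write $M$. By the maximal theorem (see, e.g., \cite{G}), $M$ is of weak type $(1,1)$, and
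\begin{equation}\label{max}
\|M_vf\|_{L^q(v)}\le c_{n,q}\|f\|_{L^q(v)}\quad(1<q\le\infty)
\end{equation}
with a constant independent of $v$.

Put $\rho_t(x)=t^{\e}(t+|x|)^{-n-\e}$. Then $|\psi_t|\le c\rho_t$ and $\|\rho_t\|_{L^1}\lesssim1$. Summation over dyadic annuli gives $\rho_t*|f|\lesssim Mf$.

\subsection{The weak type $(1,1)$ bound}
Let $\delta=\frac12\min(\e,1)$. Since $\int\psi=0$ and $|x|^\delta\psi\in L^1$, we have $|\widehat\psi(\xi)|\lesssim|\xi|^\delta$. The second condition in (\ref{cond}), with $h=\pi\xi/|\xi|^2$, gives $|\widehat\psi(\xi)|\lesssim|\xi|^{-\e}$. Hence $\int_0^\infty|\widehat\psi(t\xi)|^2\frac{dt}t\lesssim1$, and Plancherel's theorem yields
\begin{equation}\label{L2}
\iint_{\R^{n+1}_+}|g*\psi_t(y)|^2\frac{dydt}{t}\lesssim\|g\|_{L^2}^2.
\end{equation}

\begin{lemma}\label{weak}
If $f\in L^1$, $\a\ge1$ and $\la>0$, then
$$|\{S_{\a,\psi}(f)>\la\}|\lesssim\frac{\a^n}{\la}\|f\|_{L^1}.$$
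\end{lemma}

\begin{proof}
Let $f=g+b$, $b=\sum_jb_j$, be the Calder\'on--Zygmund decomposition at height $\la$ (see \cite{G}). Thus each $b_j$ has mean zero and is supported in a cube $Q_j$, these cubes are pairwise disjoint, and
$$
\|g\|_{L^2}^2\lesssim\la\|f\|_{L^1},\qquad\|b_j\|_{L^1}\lesssim\la|Q_j|,\qquad\sum_j|Q_j|\le\frac{\|f\|_{L^1}}\la.
$$
Write $\ell_j=\ell_{Q_j}$, and set
$$E=\R^{n+1}_+\setminus\bigcup_j\big(2Q_j\times(0,\ell_j]\big).$$
We estimate $b*\psi_t$ on $E$ in two ways.

If $(y,t)\in E$, then $t+|y-z|\ge\ell_j/2$ for all $z\in Q_j$. Hence any two values of $\rho_t(y-\cdot)$ on $Q_j$ are comparable, and
$$
|b*\psi_t(y)|\lesssim\sum_j\frac{\|b_j\|_{L^1}}{|Q_j|}\int_{Q_j}\rho_t(y-z)\,dz\lesssim\la.
$$

Next, the first condition in (\ref{cond}) gives
$$\int_{\R^n\setminus2Q_j}|b_j*\psi_t|\lesssim(t/\ell_j)^\e\|b_j\|_{L^1},$$
while the second, together with $\int b_j=0$, gives
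$$\int_{\R^n}|b_j*\psi_t|\lesssim(\ell_j/t)^\e\|b_j\|_{L^1}.$$
Using the former for $t\le\ell_j$ and the latter for $t>\ell_j$, we get
$$\iint_E|b*\psi_t(y)|\frac{dydt}t\lesssim\sum_j\|b_j\|_{L^1}\lesssim\|f\|_{L^1}.$$
The two estimates for $b$, and (\ref{L2}) for $g$, show that
\begin{equation}\label{onE}
\iint_E|f*\psi_t(y)|^2\frac{dydt}t\lesssim\la\|f\|_{L^1}.
\end{equation}

The aperture enters only now. If $x$ lies outside $U=\bigcup_j4\a Q_j$, then $\G_\a(x)\subset E$. Therefore, by Chebyshev's inequality and Fubini's theorem,
$$
|\{S_{\a,\psi}(f)>\la\}|\le|U|+\frac1{\la^2}\iint_E|f*\psi_t(y)|^2\,|B(y,\a t)|\frac{dydt}{t^{n+1}}.
$$
By the bound for $\sum_j|Q_j|$ and by (\ref{onE}), both terms are $\lesssim\a^n\|f\|_{L^1}/\la$.
\end{proof}

\section{A key recursion}
Fix $\a\ge1$ and a locally integrable function $f$. For a cube $Q$, put
$$F_Q(y,t)=(f\chi_{3Q})*\psi_t(y),\qquad\tau_Q=\frac{\ell_Q}{2\a},$$
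and
$$
N_Q(x)=\iint_{\G_\a(x)\cap\{t\le\tau_Q\}}\Big(1+\Big(\frac t{\tau_Q}\Big)^{\e}\Big)|F_Q(y,t)|^2\frac{dydt}{t^{n+1}}.
$$
The point of the next lemma is that the last sum in (\ref{rec}) has coefficient one.

\begin{lemma}\label{key}
For every cube $Q$ there are pairwise disjoint cubes $P_j\in{\mathcal D}(Q)$ such that $\sum_j|P_j|\le|Q|/2$ and, for all $x\in Q$,
\begin{equation}\label{rec}
N_Q(x)\le c_{n,\psi}\,\a^{2n}\av{f}{3Q}^2+\sum_jN_{P_j}(x)\chi_{P_j}(x).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\av{f}{3Q}>0$. Let $\f=f\chi_{3Q}$, $\beta=(1+4\sqrt n)\a$ and $\la=K\av{f}{3Q}$, and consider the set
$$
\Omega=\{x\in Q:M\f(x)>\la\ \text{ or }\ S_{\beta,\psi}(\f)(x)>\a^n\la\}.
$$
By Lemma~\ref{weak} and the weak type $(1,1)$ of $M$, we have $|\Omega|\lesssim|Q|/K$. Fix $K=K_{n,\psi}$ so that $|\Omega|\le|Q|/2$.

The functions $M\f$ and $S_{\beta,\psi}(\f)$ are lower semicontinuous, the latter by Fatou's lemma. So $\Omega$ is relatively open in $Q$, and it is the disjoint union of the maximal cubes $P_j\in{\mathcal D}(Q)$ contained in it. If $x\in Q\setminus\Omega$, then
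$$N_Q(x)\le2S_{\beta,\psi}(\f)(x)^2\le2\a^{2n}\la^2,$$
which gives (\ref{rec}).

Now let $x\in P$, where $P$ is one of the $P_j$. Since $P\ne Q$ and $P$ is maximal, the dyadic parent of $P$ contains a point $x'\in Q\setminus\Omega$. Note that
$$|x-x'|\le2\sqrt n\,\ell_P=4\sqrt n\,\a\tau_P.$$
We split the integral $N_Q(x)$ at the height $\tau_P$.

If $(y,t)\in\G_\a(x)$ and $t>\tau_P$, then $|y-x'|<\beta t$. Hence this part of $N_Q(x)$ is at most
\begin{equation}\label{upper}
2S_{\beta,\psi}(\f)(x')^2\le2\a^{2n}\la^2.
\end{equation}

Suppose that $(y,t)\in\G_\a(x)$ and $t\le\tau_P$, and put $s=(t/\tau_P)^\e\le1$. Then $|y-x|<\ell_P/2$. For $z\notin3P$ it follows that $|y-z|\ge\ell_P/2$, and hence that $\ell_P+|x'-z|\lesssim|y-z|$. For such $z$, (\ref{cond}) gives
$$|\psi_t(y-z)|\lesssim(t/\ell_P)^\e\rho_{\ell_P}(x'-z)\le s\,\rho_{\ell_P}(x'-z).$$
Since $3P\subset3Q$, we obtain
\begin{equation}\label{tail}
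|F_Q-F_P|(y,t)\le\int_{\R^n\setminus3P}|\f(z)\psi_t(y-z)|\,dz\lesssim sM\f(x')\le s\la.
\end{equation}

For $0<a<b$ we have $\frac1a=\frac1b+\frac{b-a}{ab}$, so the Cauchy--Schwarz inequality gives
$$a|u+v|^2\le b|u|^2+\frac{ab}{b-a}|v|^2.$$
Take $a=1+(t/\tau_Q)^\e$, $b=1+s$, $u=F_P$ and $v=F_Q-F_P$. Here $ab\le4$, and $b-a\ge(1-2^{-\e})s$ because $\tau_Q\ge2\tau_P$. By (\ref{tail}), at the point $(y,t)$,
$$
\Big(1+\Big(\frac t{\tau_Q}\Big)^\e\Big)|F_Q|^2\le\Big(1+\Big(\frac t{\tau_P}\Big)^\e\Big)|F_P|^2+c_{n,\psi}\la^2\Big(\frac t{\tau_P}\Big)^\e.
$$
Integrate this over $\G_\a(x)\cap\{t\le\tau_P\}$ with respect to $dydt/t^{n+1}$. The first term on the right gives exactly $N_P(x)$. The second gives a constant multiple of
$$\a^n\la^2\int_0^{\tau_P}\Big(\frac t{\tau_P}\Big)^\e\frac{dt}t=\frac{\a^n\la^2}\e.$$
Adding (\ref{upper}), we arrive at (\ref{rec}).
\end{proof}

\section{Proof of Theorem \ref{main}}
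\subsection{The sparse operator}
Associate with a sparse family ${\mathcal S}$ the operator
$$
{\mathcal A}_{\mathcal S}f=\Big(\sum_{Q\in{\mathcal S}}\av{f}{3Q}^2\chi_Q\Big)^{1/2}.
$$

\begin{lemma}\label{sparse}
If $1<p<\infty$ and $w\in A_p$, then
$$\|{\mathcal A}_{\mathcal S}f\|_{L^p(w)}\lesssim[w]_{A_p}^{\max(\frac12,\frac1{p-1})}\|f\|_{L^p(w)}.$$
\end{lemma}

\begin{proof}
Let $r=\min(p,2)$ and $\ga=\max(1,\frac r{p-1})$, so that $\frac\ga r=\max(\frac12,\frac1{p-1})$. Let $q\in(1,\infty]$ be the exponent conjugate to $p/r$. Since $r\le2$, we have $({\mathcal A}_{\mathcal S}f)^r\le\sum_{Q\in{\mathcal S}}\av{f}{3Q}^r\chi_Q$. By duality, it suffices to show that, for $g\ge0$,
\begin{equation}\label{dual}
\sum_{Q\in{\mathcal S}}\av{f}{3Q}^r\int_Qgw\lesssim[w]_{A_p}^\ga\|f\|_{L^p(w)}^r\|g\|_{L^q(w)}.
\end{equation}

Fix $Q\in{\mathcal S}$ and put
$$
A=\frac{\sigma(5Q)}{|Q|},\quad B=\frac{w(5Q)}{|Q|},\quad a=\frac{\sigma(E_Q)}{|Q|},\quad b=\frac{w(E_Q)}{|Q|}.
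$$
Then $a\le A$, $b\le B$ and $A^{p-1}B\lesssim[w]_{A_p}$. H\"older's inequality gives $a^{p-1}b\ge(|E_Q|/|Q|)^p\ge2^{-p}$. The exponents $r-\ga(p-1)$, $1-\ga$ and $\frac rp-\ga$ are all nonpositive, and therefore
\begin{align*}
A^rB&=(A^{p-1}B)^\ga A^{r-\ga(p-1)}B^{1-\ga}\lesssim[w]_{A_p}^\ga a^{r-\ga(p-1)}b^{1-\ga}\\
&=[w]_{A_p}^\ga(a^{p-1}b)^{\frac rp-\ga}a^{\frac rp}b^{\frac1q}\lesssim[w]_{A_p}^\ga a^{\frac rp}b^{\frac1q}.
\end{align*}

For $x\in Q$, the cube centered at $x$ with side length $4\ell_Q$ contains $3Q$ and is contained in $5Q$. Hence
$$\av{f}{3Q}\le A\inf_QM_\sigma(f/\sigma),\qquad\int_Qgw\le B|Q|\inf_QM_wg.$$
As $a^{r/p}b^{1/q}|Q|=\sigma(E_Q)^{r/p}w(E_Q)^{1/q}$, it follows that
$$
\av{f}{3Q}^r\int_Qgw\lesssim[w]_{A_p}^\ga\|\chi_{E_Q}M_\sigma(f/\sigma)\|_{L^p(\sigma)}^r\|\chi_{E_Q}M_wg\|_{L^q(w)}.
$$
Sum over $Q$, using H\"older's inequality and the disjointness of the sets $E_Q$. Then (\ref{max}) and the identity $\|f/\sigma\|_{L^p(\sigma)}=\|f\|_{L^p(w)}$ give (\ref{dual}).
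\end{proof}

\subsection{Completion of the proof}
Let $f\in L^p(w)$, and fix a cube $R$. Put ${\mathcal S}_0=\{R\}$, and let ${\mathcal S}_{m+1}$ consist of the cubes $P_j$ that Lemma~\ref{key} assigns to the cubes $Q\in{\mathcal S}_m$. The family ${\mathcal S}=\bigcup_m{\mathcal S}_m$ is sparse, with $E_Q=Q\setminus\bigcup_jP_j$. The cubes of ${\mathcal S}_m$ have total measure at most $2^{-m}|R|$. Thus, for almost every $x\in R$, the iteration of (\ref{rec}) stops after finitely many steps, and
\begin{equation}\label{point}
N_R(x)^{1/2}\lesssim\a^n{\mathcal A}_{\mathcal S}f(x).
\end{equation}
By Lemma~\ref{sparse}, uniformly in $R$,
\begin{equation}\label{local}
\|\chi_RN_R^{1/2}\|_{L^p(w)}\lesssim\a^n[w]_{A_p}^{\max(\frac12,\frac1{p-1})}\|f\|_{L^p(w)}.
\end{equation}

Now take $R_k=[-k,k)^n$, $k\ge1$. By H\"older's inequality,
$$\av{f}{R_k}\le[w]_{A_p}^{1/p}w(R_1)^{-1/p}\|f\|_{L^p(w)}$$
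for all $k$, and so $\int|f|\rho_1<\infty$. Hence, for every $(y,t)$, the integral $f*\psi_t(y)$ converges absolutely and equals $\lim_kF_{R_k}(y,t)$. Since $\tau_{R_k}\to\infty$, Fatou's lemma gives
$$S_{\a,\psi}(f)\le\liminf_{k\to\infty}\chi_{R_k}N_{R_k}^{1/2}.$$
The theorem follows from (\ref{local}) and one more application of Fatou's lemma.\qed

\section{Concluding remarks}
The convolution structure was used only to prove (\ref{L2}). The same proof therefore applies when $\psi_t(y-z)$ is replaced by a measurable kernel $\theta_t(y,z)$ which satisfies the analogue of (\ref{L2}) and the bounds
$$
|\theta_t(y,z)|\lesssim\rho_t(y-z),\qquad\int_{\R^n}|\theta_t(y,z)-\theta_t(y,z')|\,dy\lesssim\Big(\frac{|z-z'|}t\Big)^\e.
$$
No regularity in $y$ is required.

Since (\ref{point}) is a pointwise estimate, any bound from $L^p(w)$ to $L^{p,\infty}(w)$ for ${\mathcal A}_{\mathcal S}$ that is uniform in ${\mathcal S}$ passes to $S_{\a,\psi}$ with the factor $\a^n$. This includes the range $1<p\le2$, which the duality argument of \cite{L14} does not reach. For the intrinsic square function, the corresponding weak type estimates were obtained in \cite{Z}.

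\end{document}
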